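\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,stmaryrd,tikz}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Open Question}
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{claim}{Claim}[theorem]
\newenvironment{claimproof}{\par\noindent\textit{Proof of the Claim.}\ }{\hfill$\blacksquare$\par\medskip}

\newcommand\A{\mathcal{A}}
\newcommand\D{\mathcal{D}}
\newcommand\T{\mathcal{T}}
\newcommand\Z{\mathbb{Z}}
\newcommand\ZFUR{\textup{ZFU}_{\textup{R}}}
\newcommand\DC{\textup{DC}}
\newcommand\fix{\operatorname{fix}}
\newcommand\br[1]{\llbracket #1\rrbracket}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\rs{\mathord{\upharpoonright}}

\title{The Hierarchy of Axioms in Urelement Set Theory without Choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

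\begin{document}

\begin{abstract}
Yao determined the implications among Collection, reflection, the dependent choice schemes and several axioms about urelements under the Axiom of Choice, and asked for the corresponding result without it. I prove such a result for arbitrary Boolean combinations of the axioms. Exactly 58 of the truth assignments to the eleven axioms in his choiceless diagram are consistent. Each remains consistent with $\DC_\kappa$ for any prescribed $\kappa$, and for each I determine where the dependent choice schemes can first fail. In particular, partial reflection follows neither from Tail nor from Plenitude$^+$ together with Collection.
\end{abstract}

\maketitle

\section{Introduction}

This section recalls the problem and the axioms. Section \ref{s:hierarchy} states the main theorem and proves its positive half. Section \ref{s:models} sets up two ways of building models, and Section \ref{s:independence} uses them to prove the independence half.

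\subsection{Urelement set theory without choice}
When the urelements may form a proper class, Collection and the reflection principles no longer follow from Replacement. Assuming the Axiom of Choice, Yao \cite[\S2.2]{Y1}, \cite{Y2} found the complete implication diagram for these schemes, the dependent choice schemes, and a group of axioms about the urelements. Without choice he obtained a sparser diagram and asked whether it is complete \cite[\S2.4]{Y1}. He singled out four implications: from each of Plenitude$^+$, Tail and RP$^-$ to Collection, and from Collection to RP$^-$.

The closest later work is that of Glazer and Yao \cite{GY}. They showed that Collection and RP$^-$ are independent of each other and do not jointly imply RP, and that Plenitude$^+$ does not imply RP. They also showed that Collection implies RP under either Tail or Small Violations of Choice. Yao \cite{Y3} proved that Plenitude$^+$ and Collection imply RP if cardinality is definable. I have not been able to consult the text of \cite{GY}, and I rely on my recollection of its abstract and on the account in \cite{Y3}. It may contain further individual separations, such as those of Collection from Tail or from Plenitude$^+$, and I claim no priority for those.

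The result proved here is a complete classification. It lists all Boolean relations among the axioms and shows that no fixed $\DC_\kappa$ adds a new one. Two of its cases are that Tail does not imply RP$^-$, and that Plenitude$^+$ and Collection do not imply RP$^-$. The second shows that the definability hypothesis in \cite{Y3} cannot be dropped, even if the conclusion is weakened to RP$^-$.

Several ingredients are borrowed. The interpretation in \S\ref{s:change} is that of Barwise \cite{B}, as presented in \cite[\S1.3]{Y1}. The use of well-founded trees to keep Collection while destroying dependent choice comes from a model of Felgner \cite{F}, analyzed in \cite[\S4.1.3]{Y1}; compare also \cite{FGK}. That a non-split extension of automorphism groups obstructs a definable construction is a theme of Hodges and Shelah \cite{HS}. The heights in \S\ref{s:schemes} imitate Ulm heights in abelian groups.

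\subsection{Basic axioms}
I use the notation of \cite{Y1}. $\ZFUR$ is ZF, formulated with Replacement, modified to allow a class $\A$ of urelements. The \emph{kernel} $ker(x)$ is the set of urelements in the transitive closure of $\{x\}$. For a set $A$ of urelements, $V(A)=\bigcup_\alpha V_\alpha(A)$ is the class of objects whose kernel is included in $A$. A permutation of a set of urelements extends to an automorphism of the universe. Cardinals are initial ordinals. I write $x\sim y$ and $x\preceq y$ for the existence of a bijection and an injection, and $\sqcup$ for disjoint union.

A set is \emph{realized} if it is equinumerous with a set of urelements. Let $A$ and $B$ be disjoint sets of urelements. Then $B$ is a \emph{duplicate} of $A$ if $B\sim A$, and a \emph{tail} of $A$ if every set of urelements disjoint from $A$ injects into $B$. Tails are unique up to bijection and can only shrink as $A$ grows. The \emph{eleven axioms} are ``$\A$ is a set'' and the following.
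\begin{itemize}
\item[] (Plenitude) All cardinals are realized.
\item[] (Plenitude$^+$) All sets are realized.
\item[] (Closure) The realized cardinals are closed under suprema of sets.
\item[] (Duplication) Each set of urelements has a duplicate.
\item[] (Tail) Each set of urelements has a tail.
\item[] (Tail$^+$) Each set of urelements has a well-orderable tail.
\item[] (Tail$^*$) For each set $A$ of urelements there is a greatest cardinal realized by a set disjoint from $A$.
\item[] (Collection) $\forall x\in w\,\exists y\,\varphi(x,y,u)\to\exists v\,\forall x\in w\,\exists y\in v\,\varphi(x,y,u)$.
\item[] (RP) Each set is included in a transitive set for which $\varphi$ is absolute.
\item[] (RP$^-$) If $\varphi(\vec p\,)$, then $\varphi^t(\vec p\,)$ for some transitive set $t$ containing $\vec p$.
\end{itemize}
RP applies to finitely many formulas at once. For infinite $\kappa$, the \emph{$\DC_\kappa$-scheme} says the following for each definable class $X$. If every $s\in X^{<\kappa}$ has a $y\in X$ with $\varphi(s,y,u)$, then some $f:\kappa\to X$ satisfies $\varphi(f\rs\alpha,f(\alpha),u)$ for all $\alpha<\kappa$. The case where $X$ is a set is $\DC_\kappa$, and $\DC_{<Ord}$ asserts the scheme for all $\kappa$.

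\section{A hierarchy of axioms in $\ZFUR$}\label{s:hierarchy}

\subsection{Implication diagram}

\begin{definition}
A \emph{pattern} is an assignment of truth values to the eleven axioms, where a scheme counts as true when all its instances are. A pattern is \emph{admissible} if it satisfies the following.
\begin{enumerate}
\item[(I1)] All the implications in Figure \ref{fig}.
\item[(I2)] Plenitude $\to$ $\neg$Tail $\land$ $\neg$Tail$^*$.
\item[(I3)] Closure $\land$ Duplication $\to$ Plenitude $\lor$ Tail$^*$.
\item[(I4)] $\A$ is a set $\land$ Duplication $\to$ Tail$^+$.
\item[(I5)] Tail $\land$ (Collection $\lor$ Duplication) $\to$ RP.
\end{enumerate}
\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth]
\node (pp) at (0,2.6) {Plenitude$^+$};
\node (du) at (-1.1,1.3) {Duplication};
\node (pl) at (1.3,1.3) {Plenitude};
\node (cl) at (2.5,0) {Closure};
\node (ts) at (3.7,1.3) {Tail$^*$};
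\node (tp) at (5.5,2.6) {Tail$^+$};
\node (ta) at (5.5,1.3) {Tail};
\node (se) at (8,2.6) {$\A$ is a set};
\node (rp) at (8,1.3) {RP};
\node (co) at (7,0) {Collection};
\node (rm) at (9,0) {RP$^-$};
\foreach \x/\y in {pp/du,pp/pl,pl/cl,ts/cl,tp/ts,tp/ta,tp/rp,se/ta,se/rp,rp/co,rp/rm}
  \draw[->] (\x) -- (\y);
\end{tikzpicture}
\caption{The complete diagram over $\ZFUR$}\label{fig}
\end{figure}

Here is the main theorem.

\begin{theorem}\label{main}
\
\begin{enumerate}
\item The pattern of every model of $\ZFUR$ is admissible, and there are exactly 58 admissible patterns.
\item Let $V$ be a countable transitive model of ZFC + GCH and $\lambda$ an infinite regular cardinal of $V$. Every admissible pattern is the pattern of a model of $\ZFUR$ which has the cardinals of $V$ and satisfies $\DC_\kappa$ for all $\kappa<\lambda$. Unless the pattern makes Collection true and RP false, the model can be chosen so that the $\DC_\kappa$-scheme holds precisely for $\kappa<\lambda$.
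\end{enumerate}
\end{theorem}

As usual, the transitive model is only a convenience, and the proof gives consistency relative to ZF.

The theorem leaves no further possibilities for the dependent choice schemes. The exception in (2) is forced, since Collection and the $\DC_\omega$-scheme imply RP (\cite{GHJ}; see \cite[\S2.1.1]{Y1}). The least $\kappa$ at which the scheme fails is regular, by the argument of \cite[Theorem 8.1]{J}. If it never fails, then AC holds, and by \cite[\S2.2]{Y1} exactly three patterns occur: there are no urelements, or they form a nonempty set, or Plenitude$^+$ and RP hold.

\begin{corollary}
Assume the consistency of ZF. Figure \ref{fig} is complete over $\ZFUR$, and also over $\ZFUR+\DC_\kappa$ for any prescribed $\kappa$. Over these theories,
\begin{enumerate}
\item Plenitude$^+$ $\land$ Collection $\nrightarrow$ RP$^-$;
\item Plenitude$^+$ $\land$ Collection $\land$ RP$^-$ $\nrightarrow$ RP;
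\item Plenitude$^+$ $\land$ RP$^-$ $\nrightarrow$ Collection;
\item Tail $\land$ Tail$^*$ $\nrightarrow$ RP$^-$;
\item Tail $\land$ Tail$^*$ $\land$ RP$^-$ $\nrightarrow$ Collection.
\end{enumerate}
\end{corollary}
\begin{proof}
Start with a single axiom, or with the left side of one of (1)--(5). Make true exactly the axioms reachable from it in the figure. By inspection, the resulting pattern is admissible.
\end{proof}

Thus the diagram in \cite[\S2.4]{Y1} lacks just one arrow, Tail$^*\to$ Closure.

\subsection{The provable implications}

\begin{lemma}[$\ZFUR$]\label{stable}
Assume Tail, and suppose that for some set $A^*$ of urelements the tails of all $A\supseteq A^*$ are equinumerous. Then RP holds.
\end{lemma}
\begin{proof}
Given a set $x$, let $A=A^*\cup ker(x)$ and let $B$ be a tail of $A$. If $B'$ is a tail of $A\cup B$, then $B'\sim B$ and $B\cup B'\preceq B$. So there are injections $f_0,f_1:B\to B$ with disjoint ranges, and the sets $B_n=f_1^nf_0[B]$ are pairwise disjoint copies of $B$. Put $A_n=A\cup\bigcup_{i<n}B_i$ and $N=\bigcup_nV(A_n)$.

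Suppose that $\psi(y,z)$ holds and $z\in V(A_n)$. The set $C=ker(y)\setminus A_n$ injects into $B$, so a tail of $A\cup B\cup C$ includes a copy $C'$ of $C$. Swap $C$ with $C'$, and then swap $C'$ with a subset of $B_n$. The resulting automorphism fixes $z$ and moves $y$ into $V(A_{n+1})$. By the Tarski--Vaught test, every formula is absolute for $N$.

Finally, $N$ is the union of the continuous increasing sequence of transitive sets $\bigcup_nV_\alpha(A_n)$. The L\'evy--Montague argument applied to this sequence gives RP.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (1)]
Under Tail$^*$ there is a greatest realized cardinal, which gives Closure. The other arrows in (I1) are in \cite[\S2.4]{Y1}; the two that end at RP also follow from Lemma \ref{stable}.

For (I2), Tail and Tail$^*$ each bound the realized cardinals, the first by Hartogs' theorem. For (I3), Closure without Plenitude gives a greatest realized cardinal, realized by some $B$. For any $A$, a duplicate of $A\cup B$ includes a copy of $B$ disjoint from $A$. The hypothesis of (I4) implies that there are no urelements.

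For (I5), whose Collection case is due to \cite{GY}, I verify the hypothesis of Lemma \ref{stable}. Let $B$ be a tail of $\emptyset$. Under Duplication every $A$ is disjoint from a copy of $B$, so $A^*=\emptyset$ works. Under Collection there is an $A^*$ such that every subset of $B$ that is equinumerous with a tail is equinumerous with a tail of some subset of $A^*$. Every tail is equinumerous with a subset of $B$. Hence a tail of $A^*$ injects into every tail, and $A^*$ works.

It remains to count. If Plenitude fails, (I1) and (I3) leave five cases:
\begin{enumerate}
\item[(a)] Tail$^*$, Closure, Duplication;
\item[(b)] $\neg$Tail$^*$, $\neg$Closure, Duplication;
\item[(c)] Tail$^*$, Closure, $\neg$Duplication;
\item[(d)] $\neg$Tail$^*$, Closure, $\neg$Duplication;
\item[(e)] $\neg$Tail$^*$, $\neg$Closure, $\neg$Duplication.
\end{enumerate}
If Plenitude holds there are three:
\begin{enumerate}
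\item[(f)] Plenitude$^+$;
\item[(g)] $\neg$Plenitude$^+$, Duplication;
\item[(h)] $\neg$Plenitude$^+$, $\neg$Duplication.
\end{enumerate}
The three schemes allow five \emph{reflection types}: either RP holds, or RP fails and Collection and RP$^-$ have arbitrary values. The admissible patterns fall into three groups.

\emph{Group I: Tail fails.} Then Tail$^+$ fails and $\A$ is a proper class. Each of (a)--(h) combines with each reflection type. This gives 40 patterns.

\emph{Group II: Tail holds and RP fails.} Then Collection, Duplication, Plenitude and Tail$^+$ fail, and $\A$ is a proper class. Each of (c)--(e) combines with either value of RP$^-$. This gives 6 patterns.

\emph{Group III: Tail and RP hold.} With Tail$^+$ we have (a) or (c), and $\A$ may or may not be a set. Without Tail$^+$ we have (c)--(e) if $\A$ is a set, and (a)--(e) if it is not. This gives $4+3+5=12$ patterns.
\end{proof}

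\section{Constructing models}\label{s:models}

From now on $V$ and $\lambda$ are as in Theorem \ref{main} (2), and \emph{small} means of size less than $\lambda$.

\subsection{Changing the urelements}\label{s:change}
Let $M\models\ZFUR$, and let $X$ be a class of $M$ defined by a $\Delta_0$ formula with parameters. Inside $M$, let $M\br X$ consist of the pairs $\la0,x\ra$ with $x\in X$ and, recursively, the pairs $\la1,y\ra$ with $y$ a subset of $M\br X$. The former serve as urelements, and $\la 1,y\ra$ serves as the set whose members are the members of $y$.

\begin{definition}
A model $N$ of $\ZFUR$ is an \emph{inflation} of $M$ if
\begin{enumerate}
\item $M$ is a transitive submodel of $N$ with the same pure sets;
\item every subset in $N$ of a set of $M$ belongs to $M$;
\item every set of $N$ is equinumerous in $N$ with a set of $M$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{change}
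\
\begin{enumerate}
\item $M\br X\models\ZFUR$, and its pure sets are isomorphic to those of $M$. Its sets of urelements correspond to the subsets of $X$ in $M$, with the same functions between them.
\item Each of Collection, RP, RP$^-$, $\DC_\kappa$ and the $\DC_\kappa$-scheme holds in $M\br X$ if it holds in $M$.
\item If $M$ has a definable injection of $\A$ into $X$, then $M\br X$ is an inflation of a copy of $M$.
\item If $X=\A\sqcup Z$ for a set $Z$, then $M$ and $M\br X$ have the same reflection type.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The verification in \cite[\S1.3]{Y1} applies, with Replacement in place of Collection. In particular, the subsets of $\la1,y\ra$ and the functions from $\la 1,y\ra$ to $\la1,y'\ra$ are just the codes of the subsets of $y$ and the functions from $y$ to $y'$ in $M$.

(2) For Collection and dependent choice, apply the principle in $M$ to the translated formula and code the result.

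For reflection, express $z\in M\br X$ as follows: $z$ lies in a set $S$ each member of which is either $\la0,x\ra$ with $x\in X$, or $\la1,y\ra$ with $y$ a subset of $S$. Let $t$ be transitive and contain the parameters of $X$. The set $t\br X$ that this formula defines in $t$ is included in $M\br X$ and is closed downward under the new membership. So $\la1,t\br X\ra$ is a transitive set of $M\br X$. A formula holds in it exactly when its translation holds in $t$. For RP$^-$, reflect the statement that $\vec p$ lies in $M\br X$ and satisfies the translation of $\varphi$. For RP, reflect $z\in M\br X$ and the translation of $\varphi$ simultaneously.

(3) Let $i$ be the injection. Put $\hat a=\la0,i(a)\ra$ for urelements and $\hat x=\la1,\{\hat y:y\in x\}\ra$ for sets. This embeds $M$ as a transitive submodel closed under subsets. The map $z\mapsto\hat z$ codes a bijection from any $\la1,y\ra$ to $\hat y$.

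(4) In $N=M\br X$, let $X'$ be the class of urelements outside the copy of $Z$. Then $N\br{X'}\cong M$, so (2) applies in both directions.
\end{proof}

The next lemma will be used to make Closure or Tail$^*$ fail.

\begin{lemma}[$\ZFUR$]\label{hartogs}
Let $\mu\geq\lambda$ be a cardinal and $\la P_k:k<\mu\ra$ a sequence of disjoint nonempty sets with union $P$. Suppose that each well-orderable subset of $P$ has size at most $\lambda$ and meets only boundedly many $P_k$. Put
\[
Y=\bigcup_{k<\mu}\lambda^{+k}\times P_k,\qquad \theta=\lambda^{+\mu}.
\]
Then the cardinals that inject into $Y$ are exactly those below the limit cardinal $\theta$.
\end{lemma}
\begin{proof}
Each $\lambda^{+k}$ injects into $Y$. A well-orderable subset of $Y$ has a well-orderable projection to $P$, so it has size at most $\lambda^{+k}$ for some $k<\mu$.
\end{proof}

\subsection{Permutation models}
I work in $V\br X$ for a suitable class $X$ of $V$. Its urelements are called \emph{atoms} and are identified with their names in $X$. Everything is definable in $V$, so ZFC is available for formulas that mention the names. Given a group $G_D$ of permutations of $D$, I write $\fix_D(E)$ for the pointwise stabilizer of $E\subseteq D$. The set $E$ \emph{supports} $x$ if $\fix_D(E)$ fixes $x$. Supports are always taken to be small.

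\begin{definition}
A \emph{system} is a nonempty class $\D$ of sets of atoms, directed under inclusion and without a largest member, together with a group $G_D$ of permutations of each $D\in\D$. For $D\subseteq D'$ in $\D$ it is required that
\begin{enumerate}
\item[(S1)] restriction to $D$ maps $G_{D'}$ onto $G_D$;
\item[(S2)] for each small $E'\subseteq D'$ there is a small $E\subseteq D$ such that every member of $\fix_D(E)$ extends to a member of $\fix_{D'}(E')$.
\end{enumerate}
$W_D$ is the class of objects in $V(D)$ that hereditarily have supports. The \emph{model of the system} is $M=\bigcup_{D\in\D}W_D$.
\end{definition}

Each $W_D$ is an ordinary permutation model \cite[Chapter 4]{J}. It is closed under small sequences, so it satisfies $\DC_\kappa$ for $\kappa<\lambda$. By (S1) and (S2), $W_{D'}\cap V(D)=W_D$ whenever $D\subseteq D'$.

\begin{lemma}\label{system}
$M$ satisfies $\ZFUR$ and $\DC_\kappa$ for all $\kappa<\lambda$. If every small subset of $\D$ has an upper bound in $\D$, then $M$ satisfies the $\DC_\kappa$-scheme for all $\kappa<\lambda$.
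\end{lemma}
\begin{proof}
Since $M\cap V(D)=W_D$, the model inherits from the $W_D$ both $\DC_\kappa$ and all axioms other than Separation and Replacement.

For $g\in G_D$ and $\vec z\in W_D$ we have $\varphi^M(\vec z\,)\leftrightarrow\varphi^M(g\vec z\,)$. This follows by induction on $\varphi$: at a quantifier, (S1) extends $g$ to a $D'$ such that $W_{D'}$ contains the witness. Consequently any subset of $W_D$ that is defined over $M$ from parameters in $W_D$ has a support and lies in $W_D$. This gives Separation.

Suppose that $M\models\forall x\in w\,\exists!y\,\varphi(x,y,u)$ with $w,u\in W_D$. Assume that one of these $y$ has an atom $a\notin D$ in its kernel. Pick an atom $b$ of $M$ outside $D\cup ker(y)$. The transposition of $a$ and $b$ belongs to all sufficiently large $W_{D'}$, so it induces an automorphism of $M$. It fixes $x$ and $u$ and moves $y$, contrary to uniqueness. Hence all these $y$ lie in $W_D$, and so does the set of them.

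Under the last hypothesis $M$ is closed under small sequences, and so it inherits the $\DC_\kappa$-scheme from $V$.
\end{proof}

\begin{definition}
A system \emph{folds} if the following holds for every set $S\subseteq\D$ and $D\in S$. There are $D^*\in\D$ and an injection $j:\bigcup S\to D^*$, equal to the identity on $D$, such that for all $g\in G_{D^*}$ and $D'\in S$ some $g'\in G_{D'}$ satisfies $g(j(a))=j(g'(a))$ for every $a\in D'$.
\end{definition}

\begin{lemma}\label{fold}
If every subset of $\D$ has an upper bound in $\D$, then $M\models$ RP. If the system folds, then $M\models$ RP$^-$.
\end{lemma}
\begin{proof}
Let $S_\alpha$ consist of the $D\in\D$ whose set of names has rank below $\alpha$, and let $t_\alpha=\bigcup_{D\in S_\alpha}(W_D\cap V_\alpha(D))$. These transitive sets form a continuous increasing sequence with union $M$. Given $\varphi$ and $\vec p\in M$, reflection in $V$ provides $\alpha$ and $D\in S_\alpha$ such that $\vec p\in t_\alpha\cap W_D$ and $\varphi$ is absolute between $t_\alpha$ and $M$.

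If $D^*$ bounds $S_\alpha$, then $t_\alpha$ is a $G_{D^*}$-invariant subset of $W_{D^*}$, so $t_\alpha\in M$. This proves the first assertion.

If the system folds, take $j$ and $D^*$ for $S_\alpha$ and $D$, and extend $j$ to sets by $j(x)=\{j(y):y\in x\}$. It maps $t_\alpha$ isomorphically onto a transitive set $t$ and fixes $\vec p$. With $g$ and $g'$ as in the definition, $g(j(x))=j(g'(x))$ for $x\in W_{D'}$. Thus $t$ is $G_{D^*}$-invariant. If $E\subseteq D'$ supports $x$, then $j[E]$ supports $j(x)$, because $g'$ fixes $E$ pointwise whenever $g$ fixes $j[E]$ pointwise. Hence $t\in W_{D^*}$.
\end{proof}

\section{Independence results}\label{s:independence}

\subsection{Forests of groups}
The difficulty in Group I is that, under Plenitude$^+$, any structure can be copied onto urelements. A failure of reflection must therefore concern the existence of structures up to isomorphism. I obtain such failures from group extensions.

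A \emph{forest of groups} consists of the following data.
\begin{enumerate}
\item A class of \emph{nodes}. Each node $s$ is a root or has a parent $s^-$, and it reaches a root in finitely many steps.
\item A group $\Gamma_s$ for each node, and an epimorphism $\rho_s:\Gamma_s\to\Gamma_{s^-}$ for each non-root. There is a distinguished childless root $*$ with trivial group.
\item A directed class $\T$ of sets of nodes, covering all nodes. Each $T\in\T$ contains all roots and is closed under parents.
\end{enumerate}
Let $H_T$ be the group of all $h\in\prod_{s\in T}\Gamma_s$ with $\rho_s(h_s)=h_{s^-}$ for each non-root $s$. Since the $\rho_s$ are onto, so are the restrictions $H_{T'}\to H_T$ and the projections $H_T\to\Gamma_s$.

For $T\in\T$ and a set $\Xi$ of ordinals containing $0$, put
\[
Q_{T,\Xi}=\{(s,k,\gamma,\xi):s\in T,\ k<\lambda,\ \gamma\in\Gamma_s,\ \xi\in\Xi\},\qquad D_{T,\Xi}=Q_{T,\Xi}\times\Z/2 .
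\]
The members of $D_{T,\Xi}$ are the atoms, and $k$ is called the \emph{column}. The group $H_T^\lambda$ acts on $Q_{T,\Xi}$ by $h(s,k,\gamma,\xi)=(s,k,h_{s,k}\gamma,\xi)$. Let $G_{T,\Xi}$ consist of the permutations
\[
[h,e]:(q,i)\mapsto(hq,\ i+e(q)),\qquad h\in H_T^\lambda,\quad e:Q_{T,\Xi}\to\Z/2 .
\]
The map $[h,e]\mapsto h$ is a homomorphism whose kernel has exponent 2.

This is a system. (S1) is clear. For (S2), let $D=D_{T,\Xi}$. Let $E$ consist of $E'\cap D$ and all atoms $((r,k,1,0),0)$ such that $r\in T$ and $E'$ has an atom in column $k$ at $r$ or at a descendant of $r$. Given $[h,e]\in\fix_D(E)$, extend $e$ by zero. Extend $h$ level by level, choosing $1$ whenever the value at the parent is $1$. The extension fixes $E'$ pointwise.

I write $W_{T,\Xi}$ for $W_{D_{T,\Xi}}$ and $M$ for the model of the system. Let $P_k$ be the pair of atoms over $(*,k,1,0)$, and let $P=\bigcup_{k<\lambda}P_k$.

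\begin{lemma}\label{sizes}
In $M$,
\begin{enumerate}
\item every well-orderable set of atoms is small;
\item there is no set into which every set of atoms injects;
\item $P\times P$ does not inject into $Ord\times\A$.
\end{enumerate}
Hence Tail and $\DC_\lambda$ fail in every inflation of $M$.
\end{lemma}
\begin{proof}
Let $\tau_q$ swap the two atoms over $q$ and fix all others.

(1) If $E$ supports a well-ordering of a set containing $(q,i)$, then $\tau_q$ does not fix $E$ pointwise. So $E$ contains an atom over $q$.

(2) Let $Z\in W_{T,\Xi}$ and $\xi\notin\Xi$. Suppose that $f$ injects the atoms over $\{(*,k,1,\xi):k<\lambda\}$ into $Z$. For some such $q$, the swap $\tau_q$ fixes $f$. It also fixes each member of $Z$, so $f(q,0)=f(q,1)$, a contradiction.

(3) Given such an injection $f$, choose $a,b\in P$ in different pairs whose swaps both fix $f$. Both swaps move $(a,b)$, but at least one of them fixes $f(a,b)$.

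By (2), $\emptyset$ has no tail in an inflation. By (1), $\la P_k:k<\lambda\ra$ has no choice function there.
\end{proof}

\begin{lemma}\label{split}
If every $\rho_s$ has a homomorphic section, then the system folds.
\end{lemma}
\begin{proof}
Let $S$ and $D_{T,\Xi}\in S$ be given. Let $T^\infty$ and $\Xi^\infty$ be the unions of the sets $T'$ and $\Xi'$ with $D_{T',\Xi'}\in S$. Although $T^\infty$ need not be in $\T$, the group $H_{T^\infty}$ and the set $Q^\infty=Q_{T^\infty,\Xi^\infty}$ make sense.

Applying the sections level by level gives a homomorphism $\sigma:H_T\to H_{T^\infty}$ with $\sigma(h)\rs T=h$. Let $r$ be the nearest ancestor of $s$ in $T$, or $s$ itself if $s\in T$. Sections are injective, so $\sigma(h)_s=1$ if and only if $h_r=1$.

Let $H_T^\lambda$ act on $Q^\infty$ through $\sigma$. Then $(s,k,\gamma,\xi)$ has the same stabilizer as $(r,k,1,\xi')$ for any $\xi'$, so their orbits are isomorphic. Assign distinct ordinals $\xi'\notin\Xi$ to the orbits outside $Q_{T,\Xi}$. This yields an equivariant injection $j_0:Q^\infty\to Q_{T,\Xi^*}$, for some $\Xi^*$, which is the identity on $Q_{T,\Xi}$. Put $j(q,i)=(j_0(q),i)$. Then $[h,e]\circ j=j\circ[\sigma(h),e\circ j_0]$, as required.
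\end{proof}

\begin{definition}
Let $\Gamma$ be a group in the pure sets. A \emph{$\Gamma$-bundle} $L$ is a sequence $\la L_k:k<\lambda\ra$ of nonempty sets together with a sequence of free transitive right actions of $\Gamma$ on them.

The bundle is \emph{irreducible} if, for every sequence of subsets $Z_k\subseteq L_k$, the set of $k$ with $\emptyset\neq Z_k\neq L_k$ is small.

Given an epimorphism $\rho:\Gamma'\to\Gamma$, a $\Gamma'$-bundle $L'$ is a \emph{lift} of $L$ if there is a sequence of maps $f_k:L'_k\to L_k$ with $f_k(x\gamma)=f_k(x)\rho(\gamma)$.
\end{definition}

I shall use three observations about bundles.

\smallskip
(B1) Let $E$ support $L\in W_D$, let $K=\fix_D(E)$, and let $x\in L_k$. The equation $gx=x\chi_x(g)$ defines a homomorphism $\chi_x:K\to\Gamma$. If $E$ also supports a lift $L'$ and its maps, then $\rho\circ\chi_{x'}=\chi_{f_k(x')}$ for $x'\in L'_k$. If $L$ is irreducible, then $\chi_x$ is onto for all $x\in L_k$, except for a small set of $k$. This is because any sequence of $K$-orbits $Z_k\subseteq L_k$ is supported by $E$.

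(B2) For a node $s$, let $\Lambda^s_k$ be the set of the pairs of atoms over $(s,k,\gamma,0)$, for $\gamma\in\Gamma_s$. Right multiplication makes $\Lambda^s$ a $\Gamma_s$-bundle with empty support, and it is a lift of $\Lambda^{s^-}$. It is irreducible, because $\fix_D(E)$ is transitive on $\Lambda^s_k$ whenever $E$ has no atom in column $k$.

(B3) Let $N$ be an inflation of $M$. For bundles in $M$, isomorphism, lifting and irreducibility mean the same in $M$ and in $N$. Any set of bundles in $N$ can be \emph{transported} to a set of isomorphic bundles that belongs to $M$. To do so, use a bijection from the union of all their sets $L_k$ to a set of $M$.

\smallskip
From now on $C$ is either $\Z/4$ or the symmetric group $S_3$, and $\varepsilon:C\to\Z/2$ is the epimorphism.

\begin{lemma}\label{test}
Let $K$ be the pointwise stabilizer in $G_{T,\Xi}$ of a set with no atom in column $k$. Let $z\in H_T$ be central of order 2, and let $\hat z=[h,0]$, where $h$ is $z$ in column $k$ and $1$ elsewhere. Then $\hat z\in K$. Moreover, $\varepsilon(\chi(\hat z))=0$ for every homomorphism $\chi:K\to\Z/4$ and for every epimorphism $\chi:K\to S_3$.
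\end{lemma}
\begin{proof}
The permutation $\hat z$ moves only atoms in column $k$, and $\hat z^2=1$. This settles the case of $\Z/4$. The elements $[h',e]\in K$ with $h'\in\{1,h\}$ form a normal subgroup of exponent dividing 4. Its image under an epimorphism onto $S_3$ is a normal 2-subgroup of $S_3$, and hence trivial.
\end{proof}

\subsection{Collection and reflection}\label{s:schemes}
I use two forests, each with both choices of $C$. The forest decides whether Collection holds, and $C$ decides whether RP$^-$ holds. With $\Z/4$ certain lifts do not exist at all. With $S_3$ they exist but are reducible, and a transitive set can be wrong about reducibility.

\begin{theorem}\label{short}
For each choice of $C$ there is a forest of groups whose model $M$ has the following properties.
\begin{enumerate}
\item $M$ satisfies the $\DC_\kappa$-scheme for all $\kappa<\lambda$.
\item Collection fails in every inflation of $M$.
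\item If $C=S_3$, then $M\models$ RP$^-$. If $C=\Z/4$, then RP$^-$ fails in every inflation of $M$.
\end{enumerate}
\end{theorem}
\begin{proof}
Besides $*$, take roots $r_\alpha$ with group $\Z/2$, for $\alpha<\lambda$. Give each $r_\alpha$ one child $c_\alpha$, with group $C$ and epimorphism $\varepsilon$. Let $\T=\{T_\delta:\delta<\lambda\}$, where $T_\delta$ consists of the roots and the $c_\alpha$ with $\alpha<\delta$. Lemma \ref{system} gives (1). Lemmas \ref{fold} and \ref{split} give the first part of (3).

Suppose that $L\in W_{T_\delta,\Xi}$ is a $C$-bundle lifting $\Lambda^{r_\delta}$, and that $L$ is irreducible if $C=S_3$. Let $E$ support $L$ and the lifting maps. Choose a column $k$ missed by $E$ and a point $x\in L_k$, with $\chi_x$ onto if $C=S_3$. Since $r_\delta$ has no child in $T_\delta$, there is a central $z\in H_{T_\delta}$ of order 2 that is nontrivial exactly at $r_\delta$. Then $\hat z$ moves $f_k(x)$, so $\varepsilon(\chi_x(\hat z))\neq0$. This contradicts Lemma \ref{test}.

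By (B3), therefore, no set in an inflation contains such a lift of every $\Lambda^{r_\alpha}$. But every $\Lambda^{r_\alpha}$ has the irreducible lift $\Lambda^{c_\alpha}$. This proves (2).

Let $C=\Z/4$. Being a bundle and being a sequence of lifting maps are $\Delta_0$ in $\lambda$, the groups and $\varepsilon$. So no transitive set containing these parameters and $\la\Lambda^{r_\alpha}:\alpha<\lambda\ra$ satisfies that every $\Lambda^{r_\alpha}$ has a lift.
\end{proof}

\begin{theorem}\label{tall}
Suppose that $\lambda$ is uncountable. For each choice of $C$ there is a forest of groups whose model $M$ has the following properties.
\begin{enumerate}
\item $M\models$ Collection.
\item RP fails in every inflation of $M$.
\item If $C=S_3$, then $M\models$ RP$^-$. If $C=\Z/4$, then RP$^-$ fails in every inflation of $M$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\Theta_n$ be the set of strictly decreasing sequences of length $n$ of ordinals below $\lambda$, and let $\Theta_{<n}=\bigcup_{m<n}\Theta_m$. Let $F_n$ be the vector space over $\Z/2$ with basis $\{b_u:u\in\Theta_n\}$. Let $\partial:F_{n+1}\to F_n$ be the linear map with $\partial b_u=b_{u\rs n}$. Using restricted direct products, define
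\[
\Gamma_n=F_n\times\bigoplus_{u\in\Theta_{<n}}C,\qquad
\rho_n(y,c)=\Bigl(\partial y+\sum_{u\in\Theta_n}\varepsilon(c_u)b_u,\ \ c\rs\Theta_{<n}\Bigr).
\]
Then $\Gamma_0\cong\Z/2$, and $\rho_n:\Gamma_{n+1}\to\Gamma_n$ is an epimorphism. If $C=S_3$, it has a section that sends $b_u$ to a transposition in the $u$-th factor.

The nodes are $*$ and the members of the tree $Ord^{<\omega}$. A node of length $n$ carries $\Gamma_n$, and the epimorphisms are the $\rho_n$. The class $\T$ consists of the nonempty set-sized subtrees without an infinite branch, each with $*$ added. Lemmas \ref{fold} and \ref{split} give the first part of (3).

An automorphism of the tree $Ord^{<\omega}$ acts on the atoms and carries the system to itself, so it induces an automorphism of $M$. The same holds for a permutation of the ordinals that fixes $0$ and acts on the coordinate $\xi$.

\begin{claim}
$M\models$ Collection.
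\end{claim}
\begin{claimproof}
Suppose that $M\models\forall x\in w\,\exists y\,\varphi(x,y,u)$ with $w,u\in W_{T,\Xi}$. In $V$, choose witnesses $y_x\in W_{T_x,\Xi_x}$ with $T\subseteq T_x$. Choose distinct nonzero ordinals $\iota_x$, and an ordinal $\beta$ above all entries of nodes of the $T_x$. Let $\pi_x$ be the tree automorphism that exchanges
\[
r^\frown\la\xi\ra^\frown v\quad\text{and}\quad r^\frown\la\beta\cdot\iota_x+\xi\ra^\frown v
\]
whenever $r\in T$, $\xi<\beta$ and $r^\frown\la\xi\ra\notin T$. It fixes $W_{T,\Xi}$ pointwise, so $M\models\varphi(x,\pi_xy_x,u)$.

Any two of the trees $\pi_xT_x$ meet in $T$. A branch of their union $T^*$ that leaves $T$ must therefore stay in a single $\pi_xT_x$. So $T^*\in\T$. All the $\pi_xy_x$ lie in $W_{T^*,\Xi^*}$, where $\Xi^*=\bigcup_x\Xi_x$, and a rank initial segment of this class collects them.
\end{claimproof}

An \emph{$n$-bundle} is an irreducible $\Gamma_n$-bundle, with $n$ regarded as part of the data. Lifts now go from $\Gamma_n$ to $\Gamma_{n+1}$. Say that an $n$-bundle $L$ has \emph{height at least $\alpha$} if $(L,\alpha)$ belongs to a set $\Sigma$ with these properties:
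\begin{itemize}
\item each member of $\Sigma$ is a pair of an $m$-bundle, for some $m$, and an ordinal;
\item if $(L',\beta)\in\Sigma$ and $\beta'<\beta$, then $(L'',\beta')\in\Sigma$ for some lift $L''$ of $L'$.
\end{itemize}
This notion is closed downward in $\alpha$ and invariant under isomorphism. By (B3) it is absolute between $M$ and its inflations. Call $L$ \emph{tall} if it has height at least $\alpha$ for every $\alpha$.

\begin{claim}\label{c:tall}
In $M$, and hence in each inflation of $M$, the bundle $\Lambda^\emptyset$ is tall and every tall bundle has a tall lift.
\end{claim}
\begin{claimproof}
The decreasing sequences of ordinals below $\alpha$ form a tree without an infinite branch. Pair $\Lambda^\emptyset$ with $\alpha$, and pair each other $\Lambda^s$ on this tree with the last entry of $s$. The resulting set lies in $M$ and shows that $\Lambda^\emptyset$ has height at least $\alpha$.

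For a bundle $L$ that is not tall, let $\alpha_L$ be the least $\alpha$ such that $L$ does not have height at least $\alpha$. I show that the $\alpha_L$ are bounded.

Take an $n$-bundle $L\in W_{T,\Xi}$ with support $E$, and in $V$ choose points $x_k\in L_k$. There are $T'\subseteq T$ and $\Xi'\subseteq\Xi$ of size at most $\lambda$ such that $D'=D_{T',\Xi'}$ includes $E$ and a support of each $x_k$. Applying an automorphism of $M$ does not change $\alpha_L$. So we may assume that $T'\subseteq\{*\}\cup\lambda^{<\omega}$ and $\Xi'\subseteq\lambda$. The value $\chi_{x_k}(g)$ depends only on $g\rs D'$, so it defines a homomorphism $\chi_k:\fix_{D'}(E)\to\Gamma_n$. Call $(n,D',E,\la\chi_k:k<\lambda\ra)$ a \emph{code} of $L$.

There is only a set of codes. Suppose that two bundles, with chosen points $x_k$ and $x'_k$, have the same code. Then the sequence of maps $x_k\gamma\mapsto x'_k\gamma$ is supported by $E$, so the bundles are isomorphic in $M$. Thus $\alpha_L$ is determined by a code. By Replacement in $V$, some $\alpha^*$ exceeds all the $\alpha_L$.

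A tall bundle has a lift of height at least $\alpha^*$, and this lift is tall.
\end{claimproof}

\begin{claim}\label{c:noset}
No inflation of $M$ has a set $\Sigma$ of $\Gamma_n$-bundles ($n<\omega$), all irreducible if $C=S_3$, such that $\Lambda^\emptyset\in\Sigma$ and every member of $\Sigma$ has a lift in $\Sigma$.
\end{claim}
\begin{claimproof}
Suppose otherwise. By (B3) we may assume that $\Sigma\in W_{T,\Xi}$ for some $T$ and $\Xi$. In $V$, choose $L^0=\Lambda^\emptyset,L^1,L^2,\dots$ in $\Sigma$ together with maps in $W_{T,\Xi}$ witnessing that each $L^{n+1}$ lifts $L^n$. Since $\lambda$ is regular and uncountable, one small set $E$ supports all these objects.

Choose a column $k$ missed by $E$. If $C=S_3$, choose it also outside the countably many small exceptional sets given by (B1). The lifting maps are onto, so there are points $x_n\in L^n_k$ such that $x_{n+1}$ is sent to $x_n$.

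Take a small $T'\in\T$ with $T'\subseteq T$ such that $D'=D_{T',\Xi}$ includes $E$ and a support of each $x_n$. As in the previous claim, the $\chi_{x_n}$ induce homomorphisms
\[
\chi_n:\fix_{D'}(E)\to\Gamma_n,\qquad \rho_n\circ\chi_{n+1}=\chi_n .
\]
They are onto if $C=S_3$.

The tree $T'\setminus\{*\}$ is small and well-founded, so its rank function $\operatorname{rk}$ takes values below $\lambda$. For a node $s$ of length $n$ in this tree, let
\[
u_s=\la\operatorname{rk}(s\rs1),\dots,\operatorname{rk}(s\rs n)\ra\in\Theta_n,\qquad z_s=(b_{u_s},1)\in\Gamma_n .
\]
With $z_*=1$, this defines a central element $z\in H_{T'}$ of order 2. Let $\hat z$ be as in Lemma \ref{test}, and write $\chi_n(\hat z)=(y_n,c^n)$.

Apply that lemma to the composition of $\chi_n$ with the projection onto each factor $C$. It gives $\varepsilon(c^n_u)=0$ for all $n$ and $u$. By the definition of $\rho_n$, it follows that $y_n=\partial y_{n+1}$. Also $y_0=b_\emptyset$, because $\hat z$ moves $x_0$.

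So whenever $b_u$ occurs in $y_n$, some $b_{u'}$ with $u'$ extending $u$ occurs in $y_{n+1}$. Starting from $u=\emptyset$, we obtain an infinite decreasing sequence of ordinals, a contradiction.
\end{claimproof}

Now work in an inflation of $M$. Under RP there would be a transitive set $t\ni\Lambda^\emptyset$ that is correct about tall bundles and lifts and satisfies Claim \ref{c:tall}. The tall bundles in $t$ would contradict Claim \ref{c:noset}. This proves (2).

Finally, let $C=\Z/4$. Suppose that a transitive set $t$ contains $\Lambda^\emptyset$, $\lambda$ and $\la\Gamma_n,\rho_n:n<\omega\ra$ and satisfies the assertion of Claim \ref{c:tall}. By $\Delta_0$ absoluteness, the objects that $t$ takes to be tall $n$-bundles really are $\Gamma_n$-bundles, and the lifts in $t$ really are lifts. These objects form a set that contradicts Claim \ref{c:noset}, since irreducibility is not required in this case. So RP$^-$ fails.
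\end{proof}

\subsection{The patterns without Tail}

\begin{proof}[Proof of Theorem \ref{main} (2) for Group I]
First choose a forest of groups according to the required reflection type.
\begin{itemize}
\item If RP is to hold, use the forest $\{*\}$. Its model satisfies RP and the $\DC_\kappa$-scheme for $\kappa<\lambda$, by Lemmas \ref{system} and \ref{fold}.
\item If Collection is to fail, use Theorem \ref{short}.
\item If Collection is to hold and RP to fail, use Theorem \ref{tall}. In this case only $\DC_\kappa$ is required, so we may assume that $\lambda$ is uncountable.
\end{itemize}
Let $M$ be the model, and let $X$ be any $\Delta_0$ class of $M$ into which $\A$ injects definably. By Lemmas \ref{change} and \ref{sizes}, $M\br X$ has the required reflection type and the required amount of dependent choice, and Tail fails in it.

It remains to choose $X$. Take $Y$ and $\theta$ from Lemma \ref{hartogs}, applied to $\la P_k:k<\lambda\ra$.
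\[
\begin{array}{c|l@{\qquad\quad}c|l}
\text{case}&X&\text{case}&X\\\hline
\text{(a)}&\lambda\times\A^{<\omega}&\text{(e)}&\A\sqcup Y\\
\text{(b)}&Y\times\A^{<\omega}&\text{(f)}&M\\
\text{(c)}&(\lambda\times\A)\sqcup\lambda^+&\text{(g)}&Ord\times\A\\
\text{(d)}&\A\sqcup Y\sqcup\theta&\text{(h)}&(Ord\times\A)\sqcup(P\times P)
\end{array}
\]
By Lemma \ref{sizes} (1), well-orderable subsets of $\A^{<\omega}$ have size at most $\lambda$.

In (a) and (b), a subset of $X$ is duplicated by prefixing an unused atom to its sequences. In (a), the greatest cardinal realized outside any given set is $\lambda$. In (b) and (e), the realized cardinals are exactly those below $\theta$, so Closure fails. In (e), the copy of $Y$ has no duplicate, since $\lambda$ injects into $Y$ but not into $\A$.

In (c), the greatest cardinal realized outside a given set is $\lambda$ or $\lambda^+$, and the copy of $\lambda^+$ has no duplicate. In (d), $\theta$ is the greatest realized cardinal, while the cardinals realized outside its copy are exactly those below $\theta$.

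In (f), any set $\la1,y\ra$ is equinumerous with the set of urelements named by $y$. In (g) and (h), Plenitude is clear. In (g), shifting the ordinals gives Duplication, and $P\times P$ is not realized by Lemma \ref{sizes} (3). For the same reason, the copy of $P\times P$ in (h) has no duplicate.
\end{proof}

\subsection{Tail without reflection}

\begin{theorem}\label{tail}
There are models $M_1$ and $M_2$ of $\ZFUR$, with pure sets $V$, such that
\begin{enumerate}
\item both satisfy Tail, Tail$^*$ and the $\DC_\kappa$-scheme for all $\kappa<\lambda$;
\item Collection and $\DC_\lambda$ fail in both;
\item RP$^-$ holds in $M_1$ and fails in $M_2$.
\end{enumerate}
\end{theorem}
\begin{proof}
The atoms are the tuples $(\alpha,\beta,\xi,u)$ with $\alpha\leq\beta<\lambda$, $\xi<\lambda$, and $u$ a function into $\lambda$. The domain of $u$ is $\{\beta\}$ for $M_1$ and the interval $[\alpha,\beta]$ for $M_2$. By GCH there are $\lambda$ atoms.

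Let $A_\alpha$ be the set of atoms with first entry $\alpha$, and let $D_\delta=\bigcup_{\alpha<\delta}A_\alpha$. The group $G=\operatorname{Sym}(\lambda)^\lambda$ acts on the last entry by $(gu)(k)=g_k(u(k))$. It acts faithfully on $A_0$, and the stabilizer of any atom includes the stabilizer of an atom of $A_0$. So the sets $D_\delta$ for $0<\delta<\lambda$, with the restrictions of $G$, form a system. Let $M_1$ and $M_2$ be the resulting models. Lemma \ref{system} gives $\ZFUR$ and the dependent choice schemes.

Here it is equivalent to take supports to be small sets $E\subseteq\lambda\times\lambda$, where $g$ fixes $(k,\eta)$ if $g_k(\eta)=\eta$. Let $p_{k,\eta}$ be the set of atoms of $A_0$ with $u(k)=\eta$, and let $P_k=\{p_{k,\eta}:\eta<\lambda\}$. The $p_{k,\eta}$ are distinct, and $gp_{k,\eta}=p_{k,g_k(\eta)}$. The sequence $\la P_k:k<\lambda\ra$ lies in the model. Every well-orderable subset of its union is small, so $\DC_\lambda$ fails. Note that $P_k\preceq A_k$, by the map $p_{k,\eta}\mapsto(k,k,0,\{(k,\eta)\})$.

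Let $E$ support an injection $f:P_k\to\A$, and suppose that $(k,\eta)\notin E$. By transposing $\eta$ at coordinate $k$ with other $\eta'$ such that $(k,\eta')\notin E$, we obtain two facts.
\begin{enumerate}
\item[($\dagger$)] If $f(p_{k,\eta})=(\alpha,\beta,\xi,u)$, then $k\in dom(u)$, and so $\alpha\leq k\leq\beta$.
\item[($\ddagger$)] If $E$ also supports $B$, and $f$ sends all but a small set of points into $B$, then $f(p_{k,\eta})\in B$.
\end{enumerate}

\emph{Tail and Tail$^*$ hold.} Fix a pairing function $\ulcorner\cdot,\cdot\urcorner$ on $\lambda$. For $\delta\leq\delta'<\lambda$, inject $D_{\delta'}\setminus D_\delta$ into $A_\delta$ by
\[
(\alpha,\beta,\xi,u)\mapsto(\delta,\beta,\ulcorner\alpha,\xi\urcorner,u').
\]
Here $u'=u$ for $M_1$, and $u'$ extends $u$ by zeros on $[\delta,\alpha)$ for $M_2$. The map is supported by $\delta'\times\{0\}$. Hence $(D_\delta\setminus A)\cup A_\delta$ is a tail of any $A\subseteq D_\delta$. In particular, every set of urelements injects into $A_0$. Varying $\xi$ gives a well-orderable subset of $A_\delta$ of size $\lambda$, so Tail$^*$ holds.

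\emph{Collection fails.} Say that a set $B$ of urelements \emph{absorbs} $k$ if every injection $P_k\to\A$ sends all but a small set of points into $B$. By ($\dagger$), $D_{k+1}$ absorbs $k$. Collection would give a single $D_\delta$ absorbing every $k$. This is impossible, since $P_\delta\preceq A_\delta$.

\emph{RP$^-$ holds in $M_1$.} For $M_1$ the displayed map commutes with $G$, and it injects all atoms outside $D_\delta$ into $A_\delta$. Together with the identity on $D_\delta$, it shows that the system folds, with $D^*=D_{\delta+1}$.

\emph{RP$^-$ fails in $M_2$.} Use as parameters $\la P_k:k<\lambda\ra$, the set of small subsets of $\bigcup_kP_k$, the set $A_0$, and the set $F$ of all injections in $M_2$ from some $P_k$ into $A_0$. The following hold in $M_2$.
\begin{enumerate}
\item[(i)] Every $k<\lambda$ is absorbed by some set of urelements.
\item[(ii)] For all sets $B,B'$ of urelements and all $m<\lambda$, there are $n>m$ and an injection from $P_n$ into the urelements outside $B\cup B'$.
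\item[(iii)] Every set $B$ of urelements has an injection $i:B\to A_0$ such that $i^{-1}\circ f$ exists for each $f\in F$ with range in $i[B]$.
\end{enumerate}
Suppose that a transitive set $t\in W_{D_\delta}$ contains the parameters and satisfies (i)--(iii). By (iii), every injection in $M_2$ from some $P_k$ into a set of urelements of $t$ belongs to $t$.

Fix $m\geq\delta$ such that $t$ has a support included in $m\times\lambda$. Every member of $G$ that acts only at coordinate $m$ then fixes $t$. Let $B\in t$ absorb $m$ in the sense of $t$. Fix a support of $B$, and let $J$ be the set of $\eta$ such that $(m,\eta)$ is in this support. Choose $\pi\in G$ acting only at coordinate $m$ with $\pi_m[J]\cap J=\emptyset$. Then $\pi B\in t$.

By (ii), there are $n>m$ and an injection $f\in t$ from $P_n$ into the urelements outside $B\cup\pi B$. Let $B'\in t$ absorb $n$ in the sense of $t$. Take a support $E$ of both $f$ and $B'$, take $\zeta$ with $(n,\zeta)\notin E$, and put
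\[
a=f(p_{n,\zeta})=(\alpha,\beta,\xi,u).
\]
Since $a\in t$, we have $\alpha<\delta\leq m$. By ($\dagger$), $m<n\leq\beta$. So $m\in dom(u)$; this is where the intervals are used.

For $\eta<\lambda$, let $a_\eta$ be $a$ with the value $u(m)$ changed to $\eta$. Let $\tau_\eta\in G$ exchange $u(m)$ and $\eta$ at coordinate $m$. Then $\tau_\eta f$ belongs to $t$ and sends $p_{n,\zeta}$ to $a_\eta$. The set $E\cup\tau_\eta E$ supports both $\tau_\eta f$ and $B'$, and it omits $(n,\zeta)$. Since $B'$ absorbs $n$ in $t$, ($\ddagger$) gives $a_\eta\in B'$ for every $\eta$.

Thus $\ell:p_{m,\eta}\mapsto a_\eta$ injects $P_m$ into $B'$. It is supported by $u\setminus\{(m,u(m))\}$, so it lies in $M_2$ and hence in $t$. Since $B$ absorbs $m$ in $t$, ($\ddagger$) gives $a_\eta\in B$ for all $\eta\notin J$. Applying $\pi$, we get $a_\eta\in\pi B$ for all $\eta\notin\pi_m[J]$. So every $a_\eta$ lies in $B\cup\pi B$. In particular $a=a_{u(m)}$ does, contrary to the choice of $f$.
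\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (2) for Group II]
Duplication fails in $M_1$ and $M_2$ by (I5), so these models give case (c).

Take $Y$ and $\theta$ from Lemma \ref{hartogs}, applied to the sets $P_k$ of the last proof. Adding a set $Z$ of urelements preserves Tail: a tail of $A\sqcup Z'$ consists of a tail of $A$ together with $Z\setminus Z'$. By Lemma \ref{change}, it also preserves the reflection type, the dependent choice schemes below $\lambda$, and the failure of $\DC_\lambda$. Well-orderable sets of atoms have size at most $\lambda<\theta$. So, as in Group I, $M_i\br{\A\sqcup Y\sqcup\theta}$ gives case (d) and $M_i\br{\A\sqcup Y}$ gives case (e).
\end{proof}

\subsection{Tail with reflection}
One pattern in Group III has no urelements at all, so here dependent choice must fail among the pure sets. I use the following standard fact (see \cite[Chapter 8]{J}). The model $V$ has a symmetric extension $V'\models$ ZF, with the same cardinals and cofinalities, in which $\DC_\kappa$ holds for all $\kappa<\lambda$ and $\DC_\lambda$ fails. It is obtained by adding $\lambda$ Cohen subsets of $\lambda$ and permuting them, with small supports. For $\kappa<\lambda$ the $\DC_\kappa$-scheme holds in $V'$: apply $\DC_\kappa$ to a rank initial segment of cofinality $\lambda$ that is closed under witnesses.

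\begin{proof}[Proof of Theorem \ref{main} (2) for Group III]
Let $\mu=\lambda^+$. Over $V'$, take pairs of atoms $P_k$ for $k<\mu$, with union $P$, and the group of all permutations that preserve each pair. Let $W$ be the permutation model whose supports are the sets $\bigcup_{k<\delta}P_k$ for $\delta<\mu$. This construction requires no choice.

Each object of $W$ has a least such support, and $\mu$ is regular. So $W$ is closed under small sequences and satisfies the $\DC_\kappa$-scheme for $\kappa<\lambda$. A subset of $P$ is well-orderable in $W$ if and only if it is bounded. Therefore each subset of $P$ has a greatest cardinal that injects into it, namely its size if it is bounded and $\lambda$ otherwise. Take $Y$ and $\theta$ from Lemma \ref{hartogs}.

Let $Z,Z'\in W$ be sets with $\lambda\times Z\sim Z$. Let $N(Z,Z')$ consist of the objects of $W\br{(\lambda\times Z)\sqcup Z'}$ whose kernel is included in $(\alpha\times Z)\sqcup Z'$ for some $\alpha<\lambda$.

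If $Z=\emptyset$, this is $W\br{Z'}$, and $\A$ is a set in it. Otherwise the allowed kernels form a proper ideal containing all singletons. By \cite[\S2.2.2]{Y1}, the objects with kernel in such an ideal form a model of $\ZFUR$ in which $\A$ is a proper class. In both cases the model is closed under small sequences and has the pure sets of $V'$. So the $\DC_\kappa$-scheme holds precisely for $\kappa<\lambda$.

If $A\subseteq(\alpha\times Z)\sqcup Z'$, then the complement of $A$ in that set, together with $\{\alpha\}\times Z$, is a tail of $A$. When $A\supseteq Z'$, this tail is equinumerous with $Z$. So Tail holds, and RP follows from Lemma \ref{stable}. The twelve patterns come from the following pairs $(Z,Z')$.
\[
\begin{array}{l|ccccc}
&\text{(a)}&\text{(b)}&\text{(c)}&\text{(d)}&\text{(e)}\\\hline
\text{Tail}^+,\ \A\text{ a set}&(\emptyset,\emptyset)&&(\emptyset,1)&&\\
\text{Tail}^+,\ \A\text{ proper}&(\lambda,\emptyset)&&(\lambda,\mu)&&\\
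\neg\text{Tail}^+,\ \A\text{ a set}&&&(\emptyset,P)&(\emptyset,Y\sqcup\theta)&(\emptyset,Y)\\
\neg\text{Tail}^+,\ \A\text{ proper}&(\lambda\times P,\emptyset)&(\lambda\times Y,\emptyset)&(\lambda,P)&(\lambda,Y\sqcup\theta)&(\lambda,Y)
\end{array}
\]
Tail$^+$ holds exactly when $Z$ and $Z'$ are both well-orderable. Duplication holds when $Z'=\emptyset$, and it fails in the other entries because there $Z'\not\preceq Z$.

In columns (a) and (c), Tail$^*$ holds. If $Z\neq\emptyset$, this is because $\lambda$ is realized outside every set and nothing above $\lambda^+$ is realized. For $(\emptyset,P)$ it was noted above, and the two remaining entries are trivial.

In columns (b) and (e), the realized cardinals are exactly those below $\theta$. In column (d), $\theta$ is the greatest realized cardinal, and exactly the smaller ones are realized outside its copy. This completes the proof of Theorem \ref{main}.
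\end{proof}

\subsection{Open questions}
Every model above in which RP fails contains a well-ordered family without a choice function, and also a set that cannot be linearly ordered. The proof therefore says nothing about the following two fragments of choice.

\begin{question}
Which admissible patterns are consistent with the Axiom of Choice for well-ordered families? Which are consistent with the principle that every set can be linearly ordered?
\end{question}

\end{document}
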